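\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pt}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\title{Tri-colored sum-free sets within a quasipolynomial\\ factor of the upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $q\ge2$, let $C_q$ be the cyclic group of order $q$, and put $\theta=\min_{\rho>0}(1+\rho+\cdots+\rho^{q-1})\rho^{-(q-1)/3}$. When $q$ is a prime power, the polynomial method bounds the size of a tri-colored sum-free set in $C_q^n$ by $3\theta^n$. Kleinberg, Sawin and Speyer, using a theorem of Pebody, constructed such sets of size $\theta^ne^{-O(\sqrt n)}$, where the $\sqrt n$ is inherited from Behrend's progression-free sets. We construct tri-colored sum-free sets of size $\theta^ne^{-O(\log^2n)}$, for every $q$. The progression-free set is replaced by a supply of auxiliary hypergraphs, which we manufacture recursively from the coordinates of $C_q^n$.
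\end{abstract}

\section{Introduction}

A \newword{tri-colored sum-free set} in an abelian group is a list of triples $(\bm a_i,\bm b_i,\bm c_i)$ of group elements for which the equation $\bm a_i+\bm b_j+\bm c_k=0$ holds exactly when $i=j=k$. We shorten the name to \newword{sum-free set}. Our subject is the largest size of a sum-free set in $C_q^n$, where $C_q$ is cyclic of fixed order $q$ and $n$ is large. Put
\[
\theta=\min_{\rho>0}\,(1+\rho+\cdots+\rho^{q-1})\rho^{-(q-1)/3},
\]
and from now on let $\rho$ denote the minimizer. The method of Croot, Lev and Pach~\cite{CLP} and Ellenberg and Gijswijt~\cite{EG} gives the following bound, due to Blasiak et al.

\begin{theorem}[{\cite[Theorem 4.14]{BCCGNSU}}]\label{Upper}
For a prime power $q$, no sum-free set in $C_q^n$ has more than $3\theta^n$ elements.
\end{theorem}

The base $\theta$ cannot be lowered. For $q=2$ this follows from work of Fu and Kleinberg~\cite{FK}, based on that of Coppersmith and Winograd~\cite{CW}. For all $q$, Kleinberg, Sawin and Speyer~\cite{KSS}, with a theorem of Pebody~\cite{Pebody}, obtained sum-free sets of size
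\begin{equation}\label{KSSBound}
\theta^n\exp\bigl(-c\sqrt{n\log\theta}-O_q(\log n)\bigr),\qquad c=2\sqrt{2\log2}\approx2.355.
\end{equation}
Lov\'asz and Sauermann~\cite{LS} extended this to more colors, again with a loss of $e^{O(\sqrt n)}$. These constructions hash into a group of prime order and there use a progression-free set of Behrend's type~\cite{Behrend,Elkin}. The denser progression-free sets of Elsholtz, Hunter, Proske and Sauermann~\cite{EHPS} and of Elsholtz and Roth~\cite{ER} can be substituted into the argument, and they lower $c$ to $2.171$. We know of no earlier bound of the form $\theta^ne^{-o(\sqrt n)}$. We show that the Behrend loss can be avoided.

\begin{theorem}\label{Main}
For every integer $q\ge2$ and all large $n$, the group $C_q^n$ contains a sum-free set of size at least $\theta^ne^{-O_q(\log^2n)}$.
\end{theorem}

For prime powers, Theorem~\ref{Upper} is therefore sharp up to a factor $n^{O_q(\log n)}$. We have not been able to decide whether it is sharp up to a factor $n^{O_q(1)}$. Our argument gives nothing new about progression-free sets.

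As in~\cite{KSS}, we look for an induced matching in the hypergraph of triples of nonnegative integer vectors with sum $(q-1,\dots,q-1)$. Its degrees are exponentially large, and we must bring them down to $1$ while deleting few vertices. Behrend's argument, with $d$ digits in base $p$, divides the degrees by about $p^d$ and keeps a fraction of about $2^{-d}p^{-2}$ of the vertices. The factor $2^{-d}$ is what forces $d\approx\sqrt n$. Our first observation is that this factor disappears if the hypergraph is multiplied by $d$ copies of an auxiliary one, a long cycle traversed in short steps. One can then take $d\approx n/\log n$ and $p=n^{O(1)}$. Our second observation is that $d$ cycles can be made out of $O(d\log n)$ coordinates by a bounded number of hashing steps, which together use up at most $d/2$ cycles. So the supply of cycles can be doubled at the price of a factor $n^{O(1)}$, and $O(\log n)$ doublings are enough.

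Several ingredients are borrowed. Random hashing followed by the deletion of collisions comes from~\cite{CW,KSS}. We allow the pieces being separated to share vertices, as in the asymmetric hashing of Duan, Wu and Zhou~\cite{DWZ}. The weights in Section~\ref{Hashing} play the role of Behrend's sphere, and form a combinatorial degeneration in the sense of Strassen~\cite{Strassen}; see also~\cite{CFTZ}. It helps to regard the three vertices of an edge as held by three communicating players, a point of view used for corner-free sets in~\cite{LinialShraibman}. The cycles are made by imitating a secure two-party computation. We evaluate an adder on secret-shared bits~\cite{GMW}, starting from a weak correlation between the parties~\cite{Kilian}, and we join gates prepared in advance by announcing corrections~\cite{Beaver,GC}. No cryptographic result is needed in the proofs.

Sum-free sets also limit the arithmetic triangle removal lemma. For prime $q$, Fox and Lov\'asz~\cite{FL} proved this lemma in $\FF_q^n$ with $\delta=(\varepsilon/3)^{\zeta}$, where $\zeta=1+\log q/\log(q/\theta)$, and deduced from~\eqref{KSSBound} that the exponent is optimal. By Theorem~\ref{Main}, their bound is optimal up to a factor $\exp(O_q((\log\log\frac1\varepsilon)^2))$; see Remark~\ref{Removal}.

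\section{Notation}

We fix $q\ge2$ and take $n$ large in terms of $q$. Implied constants depend only on $q$, and logarithms are natural. We write $[L]=\{0,\dots,L-1\}$, and $\oplus$ for addition of bits modulo $2$. Let $I=[q]$, and let $\bm t=(q-1,\dots,q-1)$, with length given by the context.

A \newword{system} $H$ consists of three finite sets of vertices $A,B,C$, called its parts, and a nonempty set of edges $E(H)\subseteq A\times B\times C$ such that every vertex lies on an edge. Its \newword{volume} is $\vol(H)=|A||B||C|$. It is \newword{regular} if any two vertices in the same part have the same degree. A \newword{subsystem} is always induced: we choose a subset of each part, keep all edges on the chosen vertices, and drop any vertex left on no edge. An \newword{induced matching} is a subsystem whose edges are pairwise disjoint, and $Q(H)$ is the largest number of edges in one. The product $H\times H'$ is formed by taking products of corresponding parts and of the edge sets.

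We will use the following systems.
\begin{itemize}
\item $\pt$ is the system with a single edge.
\item $T$ has three copies of $I$ as parts, and edges $\{(a,b,c):a+b+c=q-1\}$.
\item The \newword{key} $K_L^{AB}$ has parts $[L],[L],\{*\}$ and edges $(k,k,*)$. The keys $K_L^{AC}$ and $K_L^{BC}$ are defined likewise. A product of keys of one kind is a key of that kind.
\item If $\Gamma$ is a bipartite graph without isolated vertices, then the parts of $\widehat\Gamma$ are the left vertices, the right vertices and the edges of $\Gamma$. The edges of $\widehat\Gamma$ are the triples $(x,y,xy)$.
\item Let $M$ be the power of $2$ with $n\le M<2n$, and put $D=M^6$ and $P=M^7$. The \newword{cycle} $Z$ has parts $[P],[P],[D]$, and its edges are the triples $(w,w',\beta)$ with $w'\equiv w+\beta\pmod P$. We call $w$, $w'$ and $\beta$ the tail, head and step.
\end{itemize}

We say that $\widetilde H$ is an \newword{$r$-fold cover} of $H$ if there are $r$-to-one maps from the parts of $\widetilde H$ onto the parts of $H$ which, for each vertex $v$, carry the edges through $v$ bijectively to the edges through its image. The preimage of an induced matching is then an induced matching $r$ times as large. A product of covers is a cover.

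Let $H^\circ$ be the product of the three systems obtained by permuting the parts of $H$ cyclically. Each part of $H^\circ$ has $\vol(H)$ vertices. We define the \newword{loss} of $H$ to be
\[
\lambda(H)=\log\frac{\vol(H)}{Q(H^\circ)} .
\]
We write $H\to H'$ \newword{at cost $\kappa$} if $\lambda(H\times R)\le\lambda(H'\times R)+\kappa$ for every system $R$. Arrows can be composed, which adds their costs, and both sides of an arrow can be multiplied by any system. The following is immediate from the definitions.

\begin{lemma}\label{Trivial}
If $H'$ is a subsystem of $H$, then $H\to H'$ at cost $\log(\vol(H)/\vol(H'))$. If $H$ is a cover of $H'$, then $H\to H'$ at cost $0$.
\end{lemma}

\section{Entropy}

Write $\eta(\mu)=-\sum_\omega\mu_\omega\log\mu_\omega$ for the entropy of a probability distribution $\mu$. We call $\mu$ \newword{positive} if it gives nonzero mass to every point. All distributions and systems to which we apply the next two lemmas depend only on $q$.

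\begin{lemma}\label{Types}
Let $\mu$ be positive, and let $N_\omega=N\mu_\omega+O(1)$ be nonnegative integers with sum $N\le n$. There are $e^{N\eta(\mu)+O(\log n)}$ sequences in which each $\omega$ occurs $N_\omega$ times. Under $\mu^{\otimes N}$ each has probability $e^{-N\eta(\mu)+O(1)}$, so together they have probability at least $n^{-O(1)}$.
\end{lemma}

\begin{proof}
The count follows from Stirling's formula (see~\cite[Lemma 3]{KSS}), because $\eta$ is Lipschitz near $\mu$. The probability of each sequence is $\prod_\omega\mu_\omega^{N_\omega}$.
\end{proof}

Call a positive distribution on the edges of a system $H$ \newword{factored} if it has the form $\mu(a,b,c)=f(a)g(b)h(c)$. Every positive distribution on $E(H)$ has the same three marginals as some factored one. Indeed, the distribution of greatest entropy with those marginals is positive, because $-x\log x$ has infinite slope at $0$, and Lagrange multipliers show that it is factored.

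Let $\mu$ be factored, and choose counts $N_e=N\mu_e+O(1)$ as in Lemma~\ref{Types}. For an edge of $H^N$ with these counts, the number of occurrences of each symbol in each of its three vertices is determined. The subsystem of $H^N$ on all vertices with these symbol counts will be called \newword{typical}.

\begin{lemma}\label{Typical}
A typical subsystem is regular, and all of its edges have the same probability under $\mu^{\otimes N}$. It has $e^{N\eta(\mu)+O(\log n)}$ edges, of which a fraction at least $n^{-O(1)}$ have the counts $N_e$. A part on which $\mu$ has marginal $\mu'$ has $e^{N\eta(\mu')+O(\log n)}$ vertices.
\end{lemma}

\begin{proof}
The symmetric group $S_N$ acts on the subsystem, transitively on each part, so it is regular. Since $\mu$ is factored, the probability of an edge depends only on the symbol counts of its vertices. Hence every edge has probability $e^{-N\eta(\mu)+O(1)}$, which bounds the number of edges from above. The other claims follow from Lemma~\ref{Types}.
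\end{proof}

Let $\psi$ be the distribution on $I$ given by $\psi_x=\rho^{x-(q-1)/3}/\theta$. We need the following strengthening of Pebody's theorem.

\begin{theorem}[{Lov\'asz and Sauermann \cite[Theorem 1.4]{LS}}]\label{Marginals}
There is a positive distribution on the edges of $T$ whose three marginals all equal $\psi$.
\end{theorem}

We fix a factored distribution $\pi$ with these marginals. Typical subsystems of $T^N$ will always be taken with respect to $\pi$. The mean of $\psi$ is $(q-1)/3$, so $\eta(\psi)=\log\theta$. Also $\eta(\pi)>\eta(\psi)$, since $\pi$ is positive and $a$ does not determine $(a,b,c)$.

We need one more family of distributions. Let $Y$ be the system whose parts are copies of $[2q-1]$ and whose edges are the triples $s=(s_1,s_2,s_3)$ with sum $2q-2$. For such an $s$, let $J_s$ be the subsystem of $T^2$ on the pairs whose coordinate sums are $s_1$, $s_2$ and $s_3$ respectively.

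\begin{lemma}\label{Uniform}
There is a rational distribution on the edges of $J_s$ whose $i$-th marginal is uniform on all pairs in $I^2$ with sum $s_i$, for $i=1,2,3$.
\end{lemma}

\begin{proof}
Put $\ell_i=\min(s_i,2q-2-s_i)$. The pairs with sum $s_i$ are indexed by their differences $-\ell_i,-\ell_i+2,\dots,\ell_i$, and three pairs form an edge exactly when their differences add up to $0$. The number $\ell_1+\ell_2+\ell_3$ is even. Moreover $\ell_1\le\ell_2+\ell_3$. Indeed, if $s_2,s_3\le q-1$ then $\ell_2+\ell_3=2q-2-s_1$, and if, say, $s_2>q-1$ then $\ell_2=s_1+s_3$. The other two triangle inequalities follow by symmetry.

The differences above are the weights of the irreducible representation of $SU(2)$ of dimension $\ell_i+1$. By the Clebsch--Gordan rule, the tensor product of the three representations contains an invariant unit vector $v$. Expand $v$ in products of orthonormal weight vectors. Only terms of total weight $0$ occur, so the squared absolute values of the coefficients form a distribution on $E(J_s)$. Its $i$-th marginal is the diagonal of the partial trace of $vv^*$ onto the $i$-th factor, and this partial trace is scalar by Schur's lemma. So the distributions with uniform marginals form a nonempty rational polytope, which has a rational point.
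\end{proof}

\section{Hashing}\label{Hashing}

A \newword{labelling} of a system $H$ assigns to each vertex $v$ a vector $\bm s(v)\in\ZZ^m$ with $\|\bm s(v)\|_1\le n^4$, in such a way that $\bm s(a)+\bm s(b)+\bm s(c)=\bm 0$ on every edge. The \newword{label} of the edge is the triple $(\bm s(a),\bm s(b),\bm s(c))$. The edges with label $u$ form a subsystem $H_u$, the \newword{fiber} over $u$. Let $\Lambda_A$ be the largest number of distinct labels on the edges through a vertex of $A$, and define $\Lambda_B$ and $\Lambda_C$ likewise. The \newword{width} is $\Lambda=\Lambda_A\Lambda_B\Lambda_C$. Two vertices of an edge determine its label, so $\Lambda\le\vol(H)$.

A \newword{reduction} from $H$ to $H'$ consists of a labelling, a nonempty set $U$ of labels and an integer $r$, such that for every $u\in U$ some subsystem of $H_u$ is an $r$-fold cover of $H'$. Its \newword{waste} is
\[
\omega=\log\frac{\Lambda\,\vol(H)}{|U|^3\,r^3\,\vol(H')} .
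\]
A reduction from $H$ to $H'$ gives one from $H\times R$ to $H'\times R$ with the same width and waste. We always have $\vol(H')\le\vol(H)$. Passing to a subsystem is a reduction, with the zero labelling and with waste $\log(\vol(H)/\vol(H'))$.

Here is one way to label a system $\widehat\Gamma$. Let $f$ and $g$ be functions on the left and right vertices of $\Gamma$, each taking at most $2^{n^3}$ values, and encode these values as $0$--$1$ vectors of length $n^3$. Give $x$, $y$ and $xy$ the vectors $(f(x),\bm0)$, $(\bm0,g(y))$ and $-(f(x),g(y))$. We call this \newword{announcing} $f$ and $g$. It has $\Lambda_C=1$.

\begin{lemma}\label{Discard}
Let $J$ be a regular system which is either a subsystem of $T^N$ with $N\le n$, or of the form $\widehat\Gamma$ with $\log\vol(J)\le n^2$. There is a reduction from $J$ to $\pt$ with waste $0$ and width $|E(J)|^3/\vol(J)$.
\end{lemma}

\begin{proof}
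In the first case use the labels $(\bm a,\bm b,\bm c-\bm t)$, and in the second announce the identity functions. Each fiber is one edge, and the width is the product of the three degrees. Let $U$ consist of all $|E(J)|$ labels.
\end{proof}

The next proposition turns a reduction into an arrow by spending cycles. It takes the place of the progression-free set.

\begin{proposition}\label{Hash}
Suppose there is a reduction from $H$ to $H'$ with width $\Lambda$ and waste $\omega$. Let $1\le d\le n$ and $\Lambda^*\ge\max(\Lambda,n^{15d})$. Then $H\times Z^d\to H'$ at cost
\[
\omega+\log(\Lambda^*/\Lambda)+O(d^{-1}\log\Lambda^*).
\]
\end{proposition}

\begin{proof}
Fix a system $R$ and put $G=(H\times R)^\circ$. Concatenating the vectors from the three copies of $H$ labels $G$, with norms at most $3n^4$ and with at most $\Lambda$ labels at each vertex. For each of the $|U|^3$ labels $u$ coming from $U$, the fiber $G_u$ has an induced matching $\cM_u$ of size $r^3Q((H'\times R)^\circ)$. Let $\cM$ be the union of these edge sets. Put $G^+=G\times(Z^\circ)^d$, which is $(H\times Z^d\times R)^\circ$. By the definitions of loss and waste, it suffices to prove
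\begin{equation}\label{Goal}
Q(G^+)\ge\frac{|\cM|\vol(Z)^d}{\Lambda^*}\,e^{-O(d^{-1}\log\Lambda^*)} .
\end{equation}

\emph{The hash.} Put $X=6\Lambda^*M^d$. Let $p$ be the largest prime at most $X^{1/3d}$ and let $p'$ be the next prime. By Bertrand's postulate $p>n^5/2$ and $p'<2p$. Replacing the factors of $p^{3d}$ by $p'$ one at a time, we find $p_1,\dots,p_{3d}\in\{p,p'\}$ with $X\le\prod p_i\le2X$. For each $i$ choose a vector $\bm h_i$ with entries in $[p_i]$, of the same length as the vectors labelling $G$, and a shift $\sigma_i\in[p_i]$. All these choices are uniform and independent.

The system $(Z^\circ)^d$ is a product of $3d$ cyclically permuted copies of $Z$, and each of the three parts holds the step in exactly $d$ of them. Consider an edge of $G^+$, and let $(w_i,w_i',\beta_i)$ be its tail, head and step in copy $i$. Let $\bm s_i,\bm s_i',\bm s_i''$ be the vectors labelling the three vertices that hold them, in that order. Define integers
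\[
x_i=p_iw_i+\bm h_i\cdot\bm s_i+\sigma_i,\qquad
y_i=p_iw_i'-\bm h_i\cdot\bm s_i'+\sigma_i,\qquad
z_i=p_i\beta_i+\bm h_i\cdot\bm s_i'' .
\]
Each of these is a function of one vertex, and has absolute value at most $2p_iP$. Delete every vertex holding a tail $w_i>P-D$. On the remaining edges $w_i'=w_i+\beta_i$ in $\ZZ$, so $y_i=x_i+z_i$. Call a remaining edge \newword{aligned} if $x_i-Mz_i\in[M]$ for all $i$. On an aligned edge,
\begin{equation}\label{Floors}
z_i=\lfloor x_i/M\rfloor=\lfloor y_i/(M+1)\rfloor .
\end{equation}

\emph{The weights.} For integers $x$ and $y$, put
\[
F(x)=\max_{k\in\ZZ}\bigl(k(2x+1)-Mk(k+1)\bigr),\qquad
F^*(y)=\max_{k\in\ZZ}\bigl(k(2y+1)-Mk(k+1)-k^2\bigr).
\]
The first expression changes by the odd number $2x+1-2Mk$ in passing from $k-1$ to $k$, so its unique maximizer is $k=\lfloor x/M\rfloor$. We also have $z^2=\max_k(2kz-k^2)$, with unique maximizer $k=z$. The expression defining $F^*(x+z)$ is the sum of these two expressions. Hence
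\[
F(x)+z^2-F^*(x+z)\ge0,\quad\text{with equality exactly when }z=\lfloor x/M\rfloor .
\]
Give each vertex the weight $\sum_i\phi_i$, where $\phi_i$ is $F(x_i)$, $-F^*(y_i)$ or $z_i^2$ according as the vertex holds the tail, head or step in copy $i$. The weights are integers of size $O(d(pP)^2)$. A remaining edge is aligned exactly when its three weights add up to $0$.

\emph{Counting aligned edges.} We have
\[
x_i-Mz_i=p_i(w_i-M\beta_i)+\bm h_i\cdot(\bm s_i-M\bm s_i'')+\sigma_i .
\]
Say that a label of $G$ \newword{passes test $i$} if the residue of $\bm h_i\cdot(\bm s_i-M\bm s_i'')+\sigma_i$ modulo $p_i$ lies in $[M]$, and that it \newword{passes} if it passes every test. Because of the shifts, a given label passes with probability $\prod(M/p_i)$, and this event is independent of the $\bm h_i$.

The label of an aligned edge passes. Conversely, let $e$ be an edge of $G$ whose label passes. There are unique integers $\tau_i$, with $|\tau_i|\le4n^4M$, such that a remaining edge over $e$ is aligned exactly when $w_i=M\beta_i+\tau_i$ for all $i$. In particular the aligned edges over $e$ are pairwise disjoint. The condition $0\le M\beta_i+\tau_i\le P-D$ holds whenever $4n^4\le\beta_i\le D-D/M-4n^4$, and so for at least $D(1-2/M)$ values of $\beta_i$. Since $d\le M$, there are at least $e^{-7}D^{3d}$ aligned edges over $e$.

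\emph{Collisions.} Let $u\ne u'$ be the labels of two edges of $G$ through a vertex $v$. Say that $u'$ \newword{collides} with $u$ at $v$ if the following two conditions hold.
\begin{itemize}
\item In each copy $i$ where the part of $v$ holds the step, $u'$ passes test $i$.
\item In each other copy $i$, the value of $\bm h_i\cdot\bm s_i''$ modulo $p_i$ is the same for $u$ and $u'$.
\end{itemize}
The labels $u$ and $u'$ agree at $v$, so in the other two positions they differ by $\bm\delta$ and $-\bm\delta$, for some $\bm\delta\ne\bm0$. The entries of $\bm\delta$ are at most $6n^4<p_i$ in absolute value, so $\bm h_i\cdot\bm\delta$ is uniform modulo $p_i$. Condition on the event that $u$ passes. The $\bm h_i$ are still uniform, and are independent of the residues in the tests for $u$. Thus each of the $d$ conditions of the first kind has probability $M/p_i$, and each of the second kind has probability $1/p_i$. A collision therefore has conditional probability $M^d/\prod p_i\le1/(6\Lambda^*)$.

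Call an edge of $\cM_u$ \newword{clean} if $u$ passes and no label collides with $u$ at any of the three vertices of the edge. There are at most $3\Lambda$ possible collisions, so the edge is clean with probability at least $\frac12\prod(M/p_i)$. Fix $\bm h_i$ and $\sigma_i$ for which at least $\frac12|\cM|\prod(M/p_i)$ edges are clean. The number of aligned edges over clean edges is then at least
\[
\frac{e^{-7}}2\cdot\frac{|\cM|(MD)^{3d}}{12\Lambda^*M^d}=\frac{e^{-7}}{24}\cdot\frac{|\cM|\vol(Z)^d}{\Lambda^*}.
\]
Sort these edges by their triples of weights, and let $\cN$ be the largest class. The number of classes is $O(d^2(pP)^4)=e^{O(d^{-1}\log\Lambda^*)}$, so $\cN$ is as large as~\eqref{Goal} requires.

\emph{The set $\cN$ is an induced matching.} Let $\tilde e'$ be an edge of $G^+$ each of whose vertices lies on an edge of $\cN$. Its weights add up to $0$, so it is aligned. Let $e'$ be the edge of $G$ below it, and let $u'$ be the label of $e'$, which passes. Suppose $\tilde e'$ shares a vertex with $\tilde e\in\cN$, and that $\tilde e$ lies over $e\in\cM_u$. In every copy $i$ where the shared vertex holds the tail or the head, \eqref{Floors} shows that the two edges have the same $z_i$, and hence the same $\bm h_i\cdot\bm s_i''$ modulo $p_i$. If $u'\ne u$, this is a collision, which is impossible as $e$ is clean. So $u'=u$.

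This applies to all three vertices of $\tilde e'$, so all three vertices of $e'$ lie on edges of $\cM_{u'}$. Since $\cM_{u'}$ is an induced matching in $G_{u'}$, we get $e'\in\cM_{u'}$, and then $e'=e$. Distinct aligned edges over $e$ are disjoint, so $\tilde e'=\tilde e$. Thus the edges of $\cN$ are pairwise disjoint, and their vertices span no other edge.
\end{proof}

\section{The construction}

It remains to make cycles. Call a subsystem $V$ of $T^N$ a \newword{source} of length $N$ if
\[
\log\vol(V)\ge3N\log\theta-O(\log n).
\]
Typical subsystems of $T^N$ are sources, by Lemma~\ref{Typical}. Call a reduction \newword{efficient} if its waste is $O(\log n)$. The next four lemmas lead from a source to a power of $Z$ by efficient reductions. In the first three we assume that the lengths which occur are at most $n$, as they will be in the application.

We begin by making keys.

\begin{lemma}\label{Keys}
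For positive integers $L_1,L_2,L_3$, there is a source $V$ of length $O(1+\log(L_1L_2L_3))$ and a chain of two efficient reductions from $V$ to $K_{L_1}^{AB}\times K_{L_2}^{AC}\times K_{L_3}^{BC}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Uniform} every $J_s$ has an edge, so the sum of two independent samples from $\pi$ has a positive distribution on $E(Y)$. Its marginals are the convolution $\psi*\psi$. Let $\nu$ be a factored distribution on $E(Y)$ with the same marginals. Fix a common denominator for the distributions in Lemma~\ref{Uniform}, and choose multiples $N_s=N\nu_s+O(1)$ of it, with sum $N$. Let $Y'$ be the corresponding typical subsystem of $Y^N$. Let $V$ be the subsystem of $(T^2)^N$ on the vertices whose sequence of $N$ pair sums is a vertex of $Y'$.

Each part of $V$ has probability at least $n^{-O(1)}$ under $\psi^{\otimes2N}$, by Lemma~\ref{Types} applied to $\psi*\psi$. Each vertex has coordinate sum $2N(q-1)/3+O(1)$, and hence probability $\theta^{-2N}e^{O(1)}$. So $V$ is a source of length $2N$.

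Label each vertex by its sequence of pair sums, subtracting $2q-2$ from every entry in the third part. The labels correspond to the edges of $Y'$, so $\Lambda\le|E(Y')|^3/\vol(Y')$. Let $U$ consist of the edges of $Y'$ with the counts $N_s$. Each fiber over $U$ is isomorphic to $\prod_sJ_s^{N_s}$, which has volume $\vol(V)/\vol(Y')$. The reduction from $V$ to this product has waste at most $3\log(|E(Y')|/|U|)$, which is $O(\log n)$ by Lemma~\ref{Typical}.

For $s=(q-1,q-1,0)$ the system $J_s$ is the key $K_q^{AB}$, and the two other permutations of this $s$ give $K_q^{AC}$ and $K_q^{BC}$. Since $\nu$ is positive, we can take $N=O(1+\log(L_1L_2L_3))$ so that these three keys occur at least $\lceil\log_qL_i\rceil$ times, for $i=1,2,3$ respectively. We set that many copies aside and pass to subsystems $K_{L_1}^{AB}$, $K_{L_2}^{AC}$, $K_{L_3}^{BC}$ of their products, losing a bounded factor in volume. For every other $s$, restrict $J_s^{N_s}$ to the vertices in which all symbols occur equally often. This subsystem has an edge by Lemma~\ref{Uniform}, so it is regular by symmetry, and it retains a fraction $n^{-O(1)}$ of the volume by Lemma~\ref{Types}.

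We have found an efficient reduction from $V$ to the product of the three keys with a regular subsystem of a power of $T$. Lemma~\ref{Discard} removes that last factor.
\end{proof}

If $V$ is a subsystem of $T^N$, its edges are determined by their first two vertices, so they form a bipartite graph on $A$ and $B$. We write $\widehat V$ for the system associated with this graph. In $\widehat V$ the third player knows the whole edge, and this is what allows the other two to announce nonlinear functions. Two keys are enough to pass from $V$ to $\widehat V$.

\begin{lemma}\label{Teach}
Let $V$ be a regular subsystem of $T^N$. For some $L$ with $\log L=O(N+\log n)$, there is an efficient reduction from $V\times K_L^{AC}\times K_L^{BC}$ to $\widehat V$.
\end{lemma}

\begin{proof}
Put $\ell=\lceil\log_qn\rceil$, $S=q^\ell$ and $m=\lceil N/\ell\rceil$, so that $m\le n\le S<qn$. Reading blocks of $\ell$ coordinates as numbers in base $q$ gives a linear map $\varphi:\ZZ^N\to\ZZ^m$ which embeds $I^N$ in $[S]^m$. Take $L=S^{2m}$, and identify the values of each key with $[S^2]^m$. The edges of the product have the form $((\bm a,\bm j),(\bm b,\bm k),(\bm c,\bm j,\bm k))$. Label their three vertices by
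\[
\varphi(\bm a)+\bm j,\qquad\varphi(\bm b)+\bm k,\qquad\varphi(\bm c-\bm t)-\bm j-\bm k .
\]
The norms are at most $3mS^2\le n^4$. Let $U$ consist of the labels whose first two vectors $\bm u_1,\bm u_2$ have all entries in $\{S,\dots,S^2-1\}$.

The fiber over such a label has exactly one edge over each edge of $V$, with $\bm j=\bm u_1-\varphi(\bm a)$ and $\bm k=\bm u_2-\varphi(\bm b)$. The third vertex of this edge determines $\bm a$ and $\bm b$. So the fiber is isomorphic to $\widehat V$.

Let $A,B,C$ be the parts of $V$. We have $|U|=(S^2-S)^{2m}$, $\Lambda_A,\Lambda_B\le(S^2+S)^m$ and $\Lambda_C\le|E(V)|/|C|$. The two volumes are $|A||B||C|S^{8m}$ and $|A||B||E(V)|$. Hence the waste is at most
\[
\log\frac{(S^2+S)^{2m}S^{8m}}{(S^2-S)^{6m}}=O(m/S)=O(1).\qedhere
\]
\end{proof}

Now we fix a particular bipartite graph $\Gamma$, which represents one column of a binary addition. Its left vertices are the quadruples of bits $(x,\beta',\iota',\chi')$, and its right vertices are the quadruples $(y,\beta'',\iota'',\chi'')$. Writing $\beta=\beta'\oplus\beta''$, $\iota=\iota'\oplus\iota''$ and $\chi=\chi'\oplus\chi''$, we join two vertices when
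\begin{equation}\label{Adder}
x+\beta+\iota=y+2\chi .
\end{equation}
Thus $\iota$ is the incoming carry and $\chi$ the outgoing one. A left vertex has exactly one neighbor for each value of $(\beta'',\iota'')$, and a right vertex has exactly one neighbor for each value of $(\beta',\iota')$. So $\Gamma$ is $4$-regular, with $16$ vertices on each side.

\begin{lemma}\label{Gadgets}
For $k\ge1$, there is a typical subsystem $V$ of a power $T^{O(k)}$ and a chain of three efficient reductions from $\widehat V$ to $\widehat\Gamma^{\,k}$.
\end{lemma}

\begin{proof}
Index $32$ coordinates by the vertices of $\Gamma$. Represent a left vertex by $q-1$ times its indicator vector. Represent a right vertex by $q-1$ times the indicator vector of the set consisting of itself and its $12$ non-neighbors on the left. This realizes $\Gamma$ as an induced subgraph of the bipartite graph of $T^{32}$. Every edge of $\Gamma$ consists of one copy of $(q-1,0,0)$, thirteen of $(0,q-1,0)$ and eighteen of $(0,0,q-1)$. In particular, all edges of $\Gamma$ have the same probability under $\mu=\pi^{\otimes32}$.

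For each edge $e$ of $T^{32}$ outside $\Gamma$, put $N_e=\lfloor N\mu_e\rfloor$. Let $\Omega$ be the set of sequences of $N$ edges of $T^{32}$, called blocks, in which each such $e$ occurs exactly $N_e$ times. The other $N_\Gamma$ blocks are arbitrary edges of $\Gamma$, and we choose $N=O(k)$ so that $N_\Gamma\ge k$. Probabilities below refer to $\mu^{\otimes N}$. Applying Lemma~\ref{Types} with the edges of $\Gamma$ merged into one symbol, we get $\Pr(\Omega)\ge n^{-O(1)}$.

All members of $\Omega$ contain each edge of $T$ the same number of times, and these numbers are $32N\pi+O(1)$. Let $V$ be the corresponding typical subsystem of $T^{32N}$. Its edges are equally likely, so $\Omega$ contains a fraction at least $\Pr(\Omega)$ of them. By regularity, $\Omega$ also meets at least this fraction of the vertices in each part. Regard $\Omega$ as a bipartite graph. Then passing from $\widehat V$ to its subsystem $\widehat\Omega$ is an efficient reduction.

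Let $f(\bm a)$ be obtained from a left vertex $\bm a$ of $\Omega$ by replacing each block that is a left vertex of $\Gamma$ by a star. Define $g(\bm b)$ in the same way on the right. Announce $f$ and $g$, and let $U$ consist of all labels that occur. A label shows which blocks are edges of $\Gamma$. Within a fiber, those blocks are arbitrary, and the remaining starred blocks of $\bm a$ and of $\bm b$ can be rearranged independently, subject to the counts $N_e$. So all fibers are isomorphic to one system $\widehat\Gamma^{\,N_\Gamma}\times\widehat{\Gamma}_0$, where $\Gamma_0$ is complete bipartite.

Let $A,B,C$ be the parts of $\widehat\Omega$, and let $A',B',C'$ be those of a fiber. For $(\bm a,\bm b)\in\Omega$, consider the event that a random sequence has left vertex $\bm a$ and has a right vertex with the same $g$-value as $\bm b$. Its probability is a product over blocks, in which an edge $e$ of $\Gamma$ contributes the constant factor $4\mu_e$. So this probability is a number $\xi$ which does not depend on $(\bm a,\bm b)$. There are $|U||A'|$ such events, and they cover $\Omega$, so $|U||A'|\xi\ge\Pr(\Omega)$. The events are disjoint, and the vertices of $A$ are equally likely, so $\Lambda_A\xi\le1/|A|$. Therefore
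\[
\frac{\Lambda_A|A|}{|U||A'|}\le\frac1{\Pr(\Omega)} .
\]
The same holds for $B$, while $\Lambda_C|C|=|U||C'|$. Hence this second reduction has waste $O(\log n)$. The third removes the regular factor $\widehat\Gamma^{\,N_\Gamma-k}\times\widehat\Gamma_0$ by Lemma~\ref{Discard}.
\end{proof}

Write $P=2^\ell$ and $D=2^{\ell_0}$. We now join $\ell$ copies of $\Gamma$ into an adder. A single announcement suffices, because equation~\eqref{Adder} is preserved when all five of its bits are complemented.

\begin{lemma}\label{Link}
For $1\le d\le n$, there is a reduction from $\widehat\Gamma^{\,\ell d}\times K_{P^d}^{AB}$ to $Z^d$ with waste $0$.
\end{lemma}

\begin{proof}
We treat $d=1$; the general case is the product of $d$ copies. Index the copies of $\Gamma$ by $j\in[\ell]$, and put $\chi'_{-1}=\chi''_{-1}=0$. On the left, announce the $m=2\ell-\ell_0$ bits
\[
\iota'_j\oplus\chi'_{j-1}\quad(0\le j<\ell),\qquad\qquad\beta'_j\quad(\ell_0\le j<\ell).
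\]
On the right, announce the same bits with double primes. Each announcement takes every value in $\{0,1\}^m$ equally often.

Fix a left vertex. Prescribe the right announcement and the bits $\beta_j$ for $j<\ell_0$. Exactly one neighbor has these values. Indeed, working upward from $j=0$, the data determine $\beta''_j$ and $\iota''_j$, and these determine $y_j$ and $\chi''_j$. The same is true with the two sides exchanged. It follows that all $4^m$ labels occur and that $\Lambda=4^m$. It also follows that each fiber contains the fractions $2^{-m}$, $2^{-m}$ and $4^{-m}$ of the three parts. So the waste is $0$, provided that each fiber covers $Z$.

Fix a fiber. Its label determines the bits $\epsilon_j=\bigoplus_{i\le j}(\iota_i\oplus\chi_{i-1})$, where $\chi_{-1}=0$. Let a bar on a bit with index $j$ denote its sum with $\epsilon_j$ modulo $2$. The barred bits still satisfy~\eqref{Adder}, and now $\bar\iota_0=0$ and $\bar\iota_j=\bar\chi_{j-1}$ for $j\ge1$. Multiplying the $j$-th equation by $2^j$ and summing gives
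\[
\bar x+\beta_{\rm low}+\beta_{\rm high}\equiv\bar y\pmod P,
\]
where
\[
\bar x=\sum_j2^j\bar x_j,\qquad\bar y=\sum_j2^j\bar y_j,\qquad
\beta_{\rm low}=\sum_{j<\ell_0}2^j\bar\beta_j,\qquad\beta_{\rm high}=\sum_{j\ge\ell_0}2^j\bar\beta_j .
\]
The number $\beta_{\rm high}$ is determined by the label. With $k\in[P]$ the value of the key, map the three vertices of an edge to
\[
\bar x+k\bmod P,\qquad\bar y-\beta_{\rm high}+k\bmod P,\qquad\beta_{\rm low}.
\]
This sends edges to edges of $Z$. The edges through a vertex in either of the first two parts correspond bijectively to the values of $\beta_{\rm low}$, by the previous paragraph. The edges through a vertex in the third part correspond to the values of $k$, and so to the possible tails. Finally, each vertex of $Z$ has $16^\ell/2^m$ preimages. So the fiber covers $Z$.
\end{proof}

We can now run the recursion.

\begin{lemma}\label{Doubling}
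There are constants $\alpha,\epsilon>0$, depending only on $q$, with the following property. For $1\le d\le\epsilon n/\log n$, there is a product $W_d$ of at most $1+\log_2d$ sources, of total length at most $2\alpha d\log n$, such that $W_d\to Z^d$ at cost $O(\log n\cdot\log(2d))$.
\end{lemma}

\begin{proof}
Let $V_2$ be given by Lemma~\ref{Gadgets} with $k=\ell d$, and let $L$ be given by Lemma~\ref{Teach} for $V_2$. Let $V_1$ be given by Lemma~\ref{Keys} with $(L_1,L_2,L_3)=(P^d,L,L)$. Since $\ell=O(\log n)$, the source $V=V_1\times V_2$ has length at most $\alpha d\log n$ for a constant $\alpha$. We choose $\epsilon\le 1$ so that this length is at most $n$. Lemmas~\ref{Keys}--\ref{Link} give a chain of seven efficient reductions
\[
V\ \rightsquigarrow\ K_{P^d}^{AB}\times K_L^{AC}\times K_L^{BC}\times V_2\ \rightsquigarrow\ K_{P^d}^{AB}\times\widehat V_2\ \rightsquigarrow\ K_{P^d}^{AB}\times\widehat\Gamma^{\,\ell d}\ \rightsquigarrow\ Z^d .
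\]
Every system in this chain has volume at most $q^{3\alpha d\log n}$, and this also bounds the widths.

If $d<28$, these volumes are $n^{O(1)}$. Lemma~\ref{Trivial} then turns each reduction into an arrow of cost $O(\log n)$, and we take $W_d=V$.

Suppose $d\ge28$, and put $\gamma=15+84\alpha\log q$. To a reduction of width $\Lambda$ in the chain, apply Proposition~\ref{Hash} with $\Lambda^*=\max(\Lambda,n^\gamma)$ and with
\[
d_0=\max\Bigl(1,\Bigl\lfloor\frac{\log\Lambda}{\gamma\log n}\Bigr\rfloor\Bigr)\le1+\frac d{28}
\]
cycles. We have $n^{\gamma d_0}\le\Lambda^*\le n^{2\gamma d_0}$ and $\Lambda^*/\Lambda\le n^\gamma$, so the resulting arrow has cost $O(\log n)$. The seven arrows together use $d'\le7+d/4\le d/2$ cycles, and they show that $V\times Z^{d'}\to Z^d$ at cost $O(\log n)$. By induction on $d$, we may take $W_d=V\times W_{d'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
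Put $N=\lfloor n/3\rfloor$ and $d=\lfloor\epsilon'n/\log n\rfloor$, where $0<\epsilon'\le\epsilon$ is a small constant. We may assume that $W_d$ has length at most $N/2$. Choose $N'$ so that this length and $N'$ add up to $N$, and let $V$ be a typical subsystem of $T^{N'}$. Lemma~\ref{Discard} reduces $V$ to $\pt$ with waste $0$. By Lemma~\ref{Typical}, the width of this reduction satisfies
\[
\log\Lambda=3N'(\eta(\pi)-\eta(\psi))+O(\log n)=\Theta(n).
\]
If $\epsilon'$ is small enough then $\Lambda\ge n^{15d}$, and Proposition~\ref{Hash} gives $V\times Z^d\to\pt$ at cost $O(\log n)$. Combining this with Lemma~\ref{Doubling} and $\lambda(\pt)=0$, we obtain
\[
\lambda(V\times W_d)=O(\log^2n).
\]
The system $V\times W_d$ is a product of $O(\log n)$ sources of total length $N$, so its volume is at least $\theta^{3N}e^{-O(\log^2n)}$. Since $(V\times W_d)^\circ$ is a subsystem of $T^{3N}$, it follows that $T^{3N}$ has an induced matching of size $\theta^{3N}e^{-O(\log^2n)}$.

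We finish as in~\cite{KSS}. At the price of a factor $O(n^2)$, keep only edges $(\bm a_i,\bm b_i,\bm c_i)$ of this matching for which the triple of coordinate sums has its most common value. Suppose that $\bm a_i+\bm b_j+\bm c_k\equiv\bm t\pmod q$. The entries of the left side are nonnegative and congruent to $q-1$, so each is at least $q-1$. Their total is $3N(q-1)$, so each equals $q-1$. Thus $(\bm a_i,\bm b_j,\bm c_k)$ is an edge of $T^{3N}$, and $i=j=k$. The triples $(\bm a_i,\bm b_i,\bm c_i-\bm t)$, reduced modulo $q$ and padded with at most two zero coordinates, form the required sum-free set in $C_q^n$.
\end{proof}

\begin{remark}\label{Removal}
Let $q$ be prime, and write the bound of Theorem~\ref{Main} as $m_n=\theta^ne^{-c\log^2n}$. For small $\varepsilon>0$, take the largest $n$ with $m_n>3\varepsilon q^n$. Then $n=\Theta(\log\frac1\varepsilon)$ and $m_n=O(\varepsilon q^n)$. The three color classes of a sum-free set of size $\lceil m_n\rceil$ span exactly $\lceil m_n\rceil$ zero-sum triples. These are disjoint, so deleting $\varepsilon q^n$ elements from each class cannot destroy them all. Their number divided by $q^{2n}$ is $O(\varepsilon q^{-n})$. Since $(\theta/q)^n=O(\varepsilon e^{c\log^2n})$, this is at most $\varepsilon^{\zeta}\exp(O((\log\log\frac1\varepsilon)^2))$, as claimed in the introduction.
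\end{remark}

The exponent $\log^2n$ arises from $O(\log n)$ uses of Proposition~\ref{Hash}, each of which pays a polynomial factor to make the weights constant. We do not see how to make these payments only once, and the existence of sum-free sets of size $\theta^nn^{-O_q(1)}$ remains open.

\begin{thebibliography}{99}
\small

\bibitem{Beaver} D. Beaver, \emph{Efficient multiparty protocols using circuit randomization}, CRYPTO 1991, 420--432.

\bibitem{Behrend} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. USA \textbf{32} (1946), 331--332.

\bibitem{BCCGNSU} J. Blasiak, T. Church, H. Cohn, J. A. Grochow, E. Naslund, W. F. Sawin and C. Umans, \emph{On cap sets and the group-theoretic approach to matrix multiplication}, Discrete Analysis 2017:3.

\bibitem{CFTZ} M. Christandl, O. Fawzi, H. Ta and J. Zuiddam, \emph{Larger corner-free sets from combinatorial degenerations}, ITCS 2022.

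\bibitem{CW} D. Coppersmith and S. Winograd, \emph{Matrix multiplication via arithmetic progressions}, J. Symbolic Comput. \textbf{9} (1990), 251--280.

\bibitem{CLP} E. Croot, V. F. Lev and P. P. Pach, \emph{Progression-free sets in $\ZZ_4^n$ are exponentially small}, Ann. of Math. \textbf{185} (2017), 331--337.

\bibitem{DWZ} R. Duan, H. Wu and R. Zhou, \emph{Faster matrix multiplication via asymmetric hashing}, FOCS 2023.

\bibitem{Elkin} M. Elkin, \emph{An improved construction of progression-free sets}, Israel J. Math. \textbf{184} (2011), 93--128.

\bibitem{EG} J. S. Ellenberg and D. Gijswijt, \emph{On large subsets of $\FF_q^n$ with no three-term arithmetic progression}, Ann. of Math. \textbf{185} (2017), 339--343.

\bibitem{EHPS} C. Elsholtz, Z. Hunter, L. Proske and L. Sauermann, \emph{Improving Behrend's construction: Sets without arithmetic progressions in integers and over finite fields}, arXiv:2406.12290.

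\bibitem{ER} C. Elsholtz and A. Roth, \emph{A tower of reducible sets and new lower bounds for three-term progression-free sets in $\FF_p^n$ and in the integers}, arXiv:2611.40206.

\bibitem{FL} J. Fox and L. M. Lov\'asz, \emph{A tight bound for Green's arithmetic triangle removal lemma in vector spaces}, Adv. Math. \textbf{321} (2017), 287--297.

\bibitem{FK} H. Fu and R. Kleinberg, \emph{Improved lower bounds for testing triangle-freeness in Boolean functions via fast matrix multiplication}, APPROX/RANDOM 2014.

\bibitem{GMW} O. Goldreich, S. Micali and A. Wigderson, \emph{How to play any mental game}, STOC 1987, 218--229.

\bibitem{GC} D. Gottesman and I. L. Chuang, \emph{Demonstrating the viability of universal quantum computation using teleportation and single-qubit operations}, Nature \textbf{402} (1999), 390--393.

\bibitem{Kilian} J. Kilian, \emph{More general completeness theorems for secure two-party computation}, STOC 2000, 316--324.

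\bibitem{KSS} R. Kleinberg, W. Sawin and D. E. Speyer, \emph{The growth rate of tri-colored sum-free sets}, Discrete Analysis 2018:12.

\bibitem{LinialShraibman} N. Linial and A. Shraibman, \emph{Larger corner-free sets from better NOF exactly-$N$ protocols}, Discrete Analysis 2021:19.

\bibitem{LS} L. M. Lov\'asz and L. Sauermann, \emph{A lower bound for the $k$-multicolored sum-free problem in $\ZZ_m^n$}, Proc. London Math. Soc. \textbf{119} (2019), 55--103. Numbering as in arXiv:1804.08837.

\bibitem{Pebody} L. Pebody, \emph{Proof of a conjecture of Kleinberg--Sawin--Speyer}, Discrete Analysis 2018:13.

\bibitem{Strassen} V. Strassen, \emph{Relative bilinear complexity and matrix multiplication}, J. Reine Angew. Math. \textbf{375/376} (1987), 406--443.

\end{thebibliography}

\end{document}
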